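\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lfdr}{\textnormal{lfdr}}
\newcommand{\clar}{\textnormal{clar}}
\newcommand{\Reg}{\textnormal{Reg}}
\newcommand{\iso}{\widehat{\clar}_{\textnormal{iso}}}

\title{Calibrating the local false discovery rate in finite samples\\ under an unknown symmetric null}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knockoff methods control the false discovery rate using one property: the signs of the null statistics are fair coin flips. We show that this property is also enough to give every discovery a valid error probability. We construct local false discovery rate (lfdr) estimates such that a discovery reported at value $t$ is null with probability at most $t$, for all $t$, up to an expected excess $\delta$ summed over all $p$ variables. The user chooses $\delta$. The guarantee holds in finite samples, without independence, monotonicity or smoothness. Thresholding the estimates controls the max-lfdr of the reported values at every level, which we show is impossible for the original statistics under dependence. On every data set, the expected total squared distance from the isotonic estimator is $O(N^{1/3}+\log^2(60/\delta))$, where $N\le p$ is the number of negative statistics. The cube-root rate is optimal in a strong sense: every calibrated method has total squared error at least of order $p^{1/3}$ at every regular two-groups model, even if the method is tailored to that model.
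\end{abstract}

\section{Introduction}

In controlled variable selection, each of $p$ predictors carries a null hypothesis, and we write $H_j=0$ when predictor $j$ is irrelevant. The knockoff framework \citep{BC,CFJL} summarizes the evidence about predictor $j$ in a contrast statistic $W_j$, with large positive values favoring selection. The null distribution is unknown and the statistics can be strongly dependent, but they have the following symmetry.

\begin{assumption}[Coin flips]\label{as}
Given $(H_j)_{j\le p}$, the magnitudes $(|W_j|)_{j\le p}$ and the signs of the non-null statistics, the signs of the nonzero null statistics are independent and uniform on $\{\pm1\}$.
\end{assumption}

This suffices for control of the false discovery rate, an average over the selected set. A scientist deciding whether to follow up one variable needs the probability that this particular discovery is false. In a two-groups model, where the pairs $(H_j,W_j)$ share a common law, that probability is the \emph{local false discovery rate} $\lfdr(w)=\P(H_j=0\mid W_j=w)$ \citep{ETST}.

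\citet{XFISW} studied its estimation when only null symmetry is known. They identified the sharp upper bound
\[
\lfdr(w)\le\clar(w):=f(-w)/f(w),\qquad w>0,
\]
where $f$ is the marginal density, and proved consistency of several estimators of $\clar$ when the empirical cdf converges. Their model allows dependence. They left open finite-sample control of the \emph{max-lfdr}, the expected largest lfdr among the selections \citep{SXF}.

Two recent papers control the \emph{boundary} FDR, the probability that the last selection is null. \citet{Sol} does so under Assumption~\ref{as}, and \citet{XW} do so without randomization in an independent monotone model. Their bounds give max-lfdr control when the statistics are independent and the lfdr or clar is monotone. Both papers also define per-variable ``$\ell$-values'', but the guarantee concerns one boundary variable at each level. As \citet[Remark 5]{Sol} points out, this differs from calibration, which concerns all variables receiving a given score. \citet{WS} propose calibration as a central goal of multiple testing, and obtain it approximately for independent $p$-values.

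Here we obtain conservative calibration in finite samples from Assumption~\ref{as} alone, and we determine its cost. Our estimator starts from a cross-fitted isotonic regression and then moves from the weakest statistics to the strongest. It keeps reporting a value $t$ until the negative statistics given that value are offset by $1/t$ times as many positive ones. Theorem~\ref{thm:cal} shows that the result is calibrated and controls the max-lfdr of the reported values. Theorem~\ref{thm:acc} bounds its cost by $O(p^{1/3})$ for every sign sequence, and the bound improves under sparsity. Theorem~\ref{thm:low} shows that no calibrated method does better at any regular model.

\section{The reported value as target of inference}

Variables with $W_j=0$ are never selected, and we discard them. Since we argue conditionally on the magnitudes, this loses no generality.

\subsection{Why the statistics must be rescored}

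We first show that the max-lfdr problem, posed for the original statistics, has no useful solution under dependence. A maximum over the empty set is taken to be zero.

\begin{proposition}\label{prop:raw}
Let $1\le k<p/9$. Under $P_1$, let a uniformly chosen set of $k$ variables be non-null with $W_j\sim\textnormal{Unif}(1,2)$ and let the rest have $W_j\sim\textnormal{Unif}(-1,1)$, independently. Suppose a selection rule $R$ has $\E\max_{j\in R}\lfdr(W_j)\le\alpha$ in every exchangeable model that satisfies Assumption~\ref{as} and has $\lfdr$ non-increasing on $w>0$. Then
\[
P_1(R\neq\emptyset)\le \alpha/(1-3\sqrt{k/p}).
\]
\end{proposition}

Thus even perfectly separated sparse signals could not be discovered. The obstacle is that $\lfdr(w)$ averages over data sets in which the value $w$ means very different things. A statistic that has been put on a probability scale using the whole data set need not have this defect.

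Let $L_1,\dots,L_p\in[0,1]$ be computed from $W$ and independent randomness. We call them \emph{$\delta$-calibrated} if, for every Borel $\varphi:[0,1]\to[0,1]$,
\begin{equation}\label{eq:cal}
\E\sum_{j:W_j>0}\varphi(L_j)\big(\ind\{H_j=0\}-L_j\big)\le\delta .
\end{equation}
The sum is not divided by $p$, so $\delta$ is measured in false discoveries. With $J$ an independent uniform index, define the lfdr of the reported value by
\[
\lambda(t):=\P(H_J=0\mid W_J>0,\ L_J=t).
\]
When the null statuses are fixed, this is the frequentist lfdr of \citet{XSF} applied to the reported values. Taking $\varphi(t)=\ind\{\lambda(t)>t\}$ shows that \eqref{eq:cal} is equivalent to
\begin{equation}\label{eq:cal2}
\E\sum_{j:W_j>0}\big(\lambda(L_j)-L_j\big)_+\le\delta .
\end{equation}

Some slack is necessary. Under the global null $\lambda\equiv1$ and every sign pattern has positive probability, so $\delta=0$ would force $L_j=1$ for all positive statistics. Consistency, on the other hand, is far from sufficient. In an i.i.d.\ model with $\lfdr\equiv c$ on $w>0$, an estimator that falls below $c$ by $p^{-1/2}$ with constant probability has slack of order $\sqrt p$.

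\subsection{Estimating lfdr by repayment}\label{sec:method}

Rank the variables by decreasing $|W_j|$, breaking ties by index. Let $y_r=1$ if the statistic of rank $r$ is negative and $y_r=0$ otherwise. Fix $\delta\in(0,1]$ and set
\[
\Lambda=\log^2(60/\delta),\qquad m(l)=\lceil l^{2/3}\rceil,\qquad l_m=\lfloor m^{3/2}\rfloor,\qquad
h(l)=\Lambda+l_{m(l)}+4(m(l)+1).
\]
The staircase $h$ inflates a count $l$ to about $l+4l^{2/3}+\Lambda$. The procedure has four steps.

\begin{enumerate}
\item \textbf{Split.} Let $n=\lfloor p/2\rfloor$. For each $i\le n$, toss a fair coin to send one of the ranks $2i-1,2i$ to fold A and the other to fold B. Call their indicators $a_i$ and $b_i$, with partial sums $A_k$ and $B_k$. An unpaired last variable gets $L_j=1$.

\item \textbf{Pilot fit.} Put $\tilde B_0=0$ and $\tilde B_k=h(B_k)$ for $k\ge1$. Let $x_1\le\dots\le x_n$ be the slopes of the greatest convex minorant of $k\mapsto\tilde B_k$. Let $n'=\#\{i:x_i<1/2\}$, and set $u_i=1/2$ for $i>n'$.

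\item \textbf{Repayment.} Start with level $u=1/2$ and debt $d=0$. For $i=n',n'-1,\dots,1$:
\begin{enumerate}
\item if $d\le0$ and $x_i<u$, start a new \emph{run} by setting $u\leftarrow x_i$ and $d\leftarrow0$;
\item set $u_i=u$;
\item update $d\leftarrow d+a_i-u$.
\end{enumerate}

\item \textbf{Report.} The fold A variable of pair $i$ gets $L_j=u_i/(1-u_i)$. Repeat steps 2--4 with the folds exchanged.
\end{enumerate}

The running time is linear after sorting. Two features give calibration. First, $u_i$ is fixed before $a_i$ is read, so $L_j$ does not depend on the sign of $W_j$. Second, a run with reported value $t$ has $d\le0$ exactly when its negatives number at most $t$ times its positives. Every run except possibly the last ends in this state, even if the pilot is wrong. The pilot therefore needs no simultaneous confidence guarantee over the runs. Its margin only has to keep debts small and make default on the last run unlikely.

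\section{Finite-sample analysis}

Throughout, $L$ is the output of the procedure in Section~\ref{sec:method}. Proofs are in Appendix~\ref{sec:proofs}.

\subsection{Calibration and max-lfdr control}

\begin{theorem}\label{thm:cal}
Under Assumption~\ref{as}, for every $p$ and $\delta\in(0,1]$, the values $L_1,\dots,L_p$ are $\delta$-calibrated. Moreover:
\begin{enumerate}
\item[(i)] Let $R_\alpha=\{j:W_j>0,\ L_j\le\alpha-\delta\}$. For every level $\hat\alpha\in[\delta,1]$, fixed or chosen from the data,
\[
\E\Big[\max_{j\in R_{\hat\alpha}}\lambda(L_j)-\hat\alpha\Big]\le0 .
\]
\item[(ii)] Fix a Borel set $I\subset[0,1)$ and $\varepsilon,\gamma\in(0,1)$, and let $S=\{j:W_j>0,\ L_j\in I\}$. With probability at least $1-\gamma-\delta/2$,
\[
\#\{j\in S:H_j=0\}\le\frac{1+\varepsilon}{1-\varepsilon}\sum_{j\in S}L_j+2\Big(1+\frac1\varepsilon\Big)\log\frac1\gamma .
\]
\end{enumerate}
\end{theorem}

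Part (i) gives max-lfdr control for arbitrary fixed-X or model-X knockoff statistics. Part (ii) shows that the reported values also bound the realized number of false discoveries in any prespecified stratum.

\subsection{Estimation accuracy}

The constant report $L_j=1$ is calibrated, so Theorem~\ref{thm:cal} needs to be paired with an accuracy guarantee. Let $g_1\le\dots\le g_p$ be the isotonic regression of $y_1,\dots,y_p$. For the variable $j$ of rank $r$, the isotonic estimator of \citet{XFISW} is $\iso(|W_j|)=g_r/(1-g_r)$.

Selecting $j$ at cost ratio $\alpha$ incurs the loss $\ind\{H_j=0\}-\alpha$ \citep{SC}. As in \citet{Sol}, its observable proxy is $c_\alpha(j)=\ind\{W_j<0\}-\alpha\ind\{W_j>0\}$. The regret against the best cutoff in hindsight is
\[
\Reg(\alpha)=\sum_{j:L_j\le\alpha}c_\alpha(j)-\min_{0\le r\le p}\ \sum_{j:\,\textnormal{rank}(j)\le r}c_\alpha(j).
\]

\begin{theorem}\label{thm:acc}
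There is a universal constant $C$ such that the following holds for every fixed $W$, with expectations over the coin tosses. If $N$ statistics are negative, then
\begin{equation}\label{eq:acc}
\int_0^1\E\,\Reg(\alpha)_+\,d\alpha+\E\sum_{j=1}^p\Big(L_j-\iso(|W_j|)\wedge1\Big)^2\le C\big(N^{1/3}+\Lambda\big).
\end{equation}
If $0<\alpha_0\le1$, $\beta>\alpha_0$, and $N_\beta$ negative statistics have $\iso(|W_j|)\le\beta$, then
\begin{equation}\label{eq:sparse}
\int_0^{\alpha_0}\E\,\Reg(\alpha)_+\,d\alpha\le C\Big(N_\beta^{1/3}+\Lambda+\frac1{\beta-\alpha_0}\Big).
\end{equation}
\end{theorem}

No model is assumed. By \eqref{eq:acc}, $L$ inherits mean-square consistency from the isotonic estimator whenever $\Lambda=o(p)$. By \eqref{eq:sparse}, the cost at levels of practical interest depends on the number of negative statistics in the promising range, and not on $p$.

The proofs use the magnitudes only through the ranking, so the procedure can also recalibrate other estimators. Suppose Assumption~\ref{as} holds conditionally on side information $(\xi_j)$. Divide the variables into two halves without looking at signs. On each half, compute scores $s_j\in[0,1]$ by any method that does not use the signs of that half. Rank the half by increasing $s_j$ and run the procedure with slack $\delta/2$. Call the result $L^s$.

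\begin{corollary}\label{cor}
With a universal constant $C$, the following hold.
\begin{enumerate}
\item[(i)] Under Assumption~\ref{as}, let $N^{(1)}$ count the negative non-null statistics. For every non-increasing $q:(0,\infty)\to[0,1]$,
\[
\E\sum_{W_j>0}\big(L_j-\ind\{H_j=0\}\big)^2\le\E\sum_{W_j>0}\big(q(W_j)-\ind\{H_j=0\}\big)^2+C(\E N^{1/3}+\Lambda)+2\E N^{(1)}.
\]
\item[(ii)] If the $W_j$ are i.i.d.\ and $\clar\le1$ is non-increasing, then
\[
\E\sum_{W_j>0}\big(L_j-\clar(W_j)\big)^2\le C(p^{1/3}+\Lambda).
\]
\item[(iii)] The values $L^s$ are $\delta$-calibrated. If the pairs $(\xi_j,W_j)$ are i.i.d.\ and $c_j\le1$ denotes the conditional odds of $W_j<0$ given $(\xi_j,|W_j|)$, then
\[
\E\sum_{W_j>0}(L^s_j-c_j)^2\le\E\sum_{W_j>0}(s_j-c_j)^2+C(p^{1/3}+\Lambda).
\]
\end{enumerate}
\end{corollary}

Part (i) concerns the true labels, under arbitrary dependence. Its last term reflects the gap between $\lfdr$ and $\clar$, and vanishes when the non-nulls are positive. Part (iii) applies, for instance, to the spline classifier of \citet{XFISW}, truncated at one.

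\subsection{The price of calibration}

Call a density $f$ \emph{regular} if $\clar\le1$ is non-increasing and, for $W\sim f$, the variable $\clar(|W|)$ has a density bounded above and away from zero on some interval $[t_1,t_2]\subset(0,1)$. An example is $\pi_0\mathcal N(0,1)+(1-\pi_0)\mathcal N(\mu,1)$ with $\mu>0$ and $0<\pi_0<1$.

\begin{theorem}\label{thm:low}
For every regular $f$ there are $\kappa>0$ and $p_0$ such that the following holds for $p\ge p_0$. Let $L'$ be any procedure, possibly randomized and depending on $f$. Suppose it satisfies \eqref{eq:cal} with $\delta\le\kappa p^{1/3}$ in every i.i.d.\ two-groups model with symmetric null and with $\lfdr$ non-increasing on $w>0$. Then, for $W_j$ i.i.d.\ from $f$,
\[
\E\sum_{W_j>0}\big(L'_j-\clar(W_j)\big)^2\ge\kappa\,p^{1/3}.
\]
\end{theorem}

Together with Corollary~\ref{cor}(ii), this shows that the optimal error has exact order $p^{1/3}$ for every slack between $\exp(-p^{1/6})$ and $\kappa p^{1/3}$. The lower bound requires validity only in independent monotone models, while our procedure is valid under Assumption~\ref{as}. Dependence and non-monotonicity therefore cost nothing in rate. The bound also holds at each fixed $f$, so an estimator that achieves a parametric rate at even one regular model cannot be calibrated in general.

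\section{Related work and concluding remarks}

\paragraph{Local guarantees in multiple testing.}
The closest results are those of \citet{Sol}, \citet{XW} and \citet{WS}. Our guarantee is different from boundary FDR control, and we do not claim that it implies it. \citet{Sol} proves a sharp $O(\sqrt p)$ regret bound, when non-nulls are positive, against a cutoff chosen with knowledge of the realized labels. That benchmark is stronger than ours. \citet{WS} bound the total Brier regret of isotonic calibration of i.i.d.\ $p$-values by $O(\sqrt p)$, plus a term for estimating the null proportion. Our results also cover independent $p$-values $P_j$ with uniform nulls, through $W_j=1/2-P_j$.

\paragraph{Calibration with labels.}
Venn--Abers predictors have an exact guarantee, but they output two probabilities \citep{VP}. Binning gives approximate distribution-free calibration \citep{GPR}, and \citet{AJK} pursue one-sided calibration through confidence bounds. Simultaneous confidence bounds could be used here too, at the cost of a union bound over strata. Repayment avoids that step and gives the exact order. Online methods calibrate arbitrary sequences approximately \citep{FV,HTY}.

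\paragraph{Origins of the techniques.}
Keeping an error budget recalls alpha-investing \citep{FS}. Revealing signs from the weakest statistic onward comes from knockoffs and AdaPT \citep{BC,LF}, and cross-fitting in multiple testing from \citet{IH}. The martingale behind Theorem~\ref{thm:cal}(ii) is of the type used by \citet{KR}. We control the debt by the recursion of \citet{Lin} and use the mixture representation of the Brier score \citep{Sch}. Cube-root risk bounds for isotonic regression are classical \citep{Zha}. The lower bound is in the spirit of the constrained risk inequality of \citet{BL}.

\paragraph{Limitations.}
The probability $\lambda(L_j)$ conditions on a variable's own reported value, just as $\lfdr(W_j)$ conditions on its own statistic. It is not the posterior given all the data. The procedure is randomized, and the constants in $h$ were chosen to keep the proofs short. For $\delta=0.05$ we have $\Lambda\approx50$, so small values are reported only when there are at least several hundred strong statistics. We have not studied the method numerically. Sharper constants and a deterministic version with the same rate remain open.

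\appendix
\section{Proofs of formal results}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:raw}]
Under $P_0$, let all variables be null, with statistics i.i.d.\ uniform on $(-2,-1)\cup(1,2)$. Put $\varepsilon=\sqrt{k/p}$. The mixture $(1-\varepsilon)P_1+\varepsilon P_0$ is exchangeable and satisfies Assumption~\ref{as}. Its lfdr equals $1$ for $w<1$, and on $(1,2)$ it equals
\[
\frac{\varepsilon/2}{\varepsilon/2+(1-\varepsilon)k/p}\ge1-2\varepsilon .
\]
Hence $\alpha\ge(1-\varepsilon)(1-2\varepsilon)P_1(R\ne\emptyset)\ge(1-3\varepsilon)P_1(R\ne\emptyset)$.
\end{proof}

\subsection{The debt}

In this subsection $W$ is fixed and only the coins are random. We treat fold A; fold B is symmetric. Write
\[
N(r)=\sum_{s\le r}y_s,\qquad G(r)=N(r)^{2/3},\qquad M_k=A_k-B_k,
\]
so that $A_k+B_k=N(2k)$. The process $M$ takes an independent fair $\pm1$ step at each pair with unequal signs and is otherwise constant.

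For $0\le k\le n'$, let $d(k)$ be the debt just after pairs $n',\dots,k+1$ have been processed, and let $D(k)=d(k)_+$. The \emph{knots} are $0$, $n$ and the $k$ with $x_k<x_{k+1}$. A \emph{block} is an interval $(k,k']$ between consecutive knots. On a block, $x_i$ is constant and sums to $\tilde B_{k'}-\tilde B_k$. Note that $n'$ is a knot, that $u_i\ge x_i$ for $i\le n'$, and that $u_i$ is non-decreasing in $i$.

\begin{lemma}\label{lem:debt}
For every knot $k\le n'$,
\begin{equation}\label{eq:debt}
D(k)\le4+\max_{k\le k'\le n}\Big\{3|M_{k'}-M_k|-\big(G(2k')-G(2k)\big)\Big\}.
\end{equation}
Moreover, with $A_m^*=\max\{A_k:B_k\le l_m\}$ and $z_m=\Lambda+\tfrac72(m+1)$,
\begin{equation}\label{eq:final}
D(0)\le\max_{m\ge0}\,(A_m^*-l_m-z_m)_+ .
\end{equation}
\end{lemma}

\begin{proof}
Consider a block $(k,k']$ with $k'\le n'$ and pilot value $x$, and put $\Sigma=\sum_{k<i\le k'}(a_i-x)$. On entering the block, the current level $u$ exceeds $x$. There are three cases.
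\begin{itemize}
\item If $d(k')\le0$, a new run covers the block, and $d(k)=\Sigma$.
\item If $d(k')>0$ and no run starts in the block, then $d(k)\le d(k')+\Sigma$, because $u>x$.
\item If $d(k')>0$ and a run starts at $i_0\in(k,k')$, then $d(i_0+1)>0$, so $d(i_0)>-1/2$. Therefore
\[
d(k)=\Sigma-\sum_{i_0<i\le k'}(a_i-x)\le\Sigma-\sum_{i_0<i\le k'}(a_i-u)=\Sigma+d(k')-d(i_0)<\Sigma+d(k')+\tfrac12 .
\]
\end{itemize}
In all cases $D(k)\le(D(k')+\Sigma+\frac12)_+$. Iterating from $D(n')=0$ gives
\begin{equation}\label{eq:lindley}
D(k)\le\max_{\text{knots }k'\in[k,n']}\Big\{A_{k'}-A_k-(\tilde B_{k'}-\tilde B_k)+\tfrac12\#\{\text{knots in }(k,k']\}\Big\}.
\end{equation}

All slopes $x_i$ are positive. At a knot $0<k<n$ we thus have $\tilde B_{k+1}-\tilde B_k\ge x_{k+1}>0$, so $m(B_{k+1})>m(B_k)$. Since $l\le l_m$ exactly when $m(l)\le m$, this forces $B_k=l_{m(B_k)}$. It also shows that distinct positive knots have distinct values of $m(B_k)$.

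Write $m=m(B_k)$ and $m'=m(B_{k'})$. If $k=0<k'$, there are at most $m'+1$ knots in $(0,k']$, so the term in braces in \eqref{eq:lindley} is at most $A_{k'}-l_{m'}-z_{m'}$. This proves \eqref{eq:final}. If $0<k<k'$, there are at most $m'-m$ knots in $(k,k']$, and $\tilde B_{k'}-\tilde B_k\ge B_{k'}-B_k+4(m'-m)$. In either case the term is at most
\[
M_{k'}-M_k-\tfrac72(m'-m).
\]

This vanishes if $N(2k')=0$. Otherwise, by concavity,
\begin{align*}
m'-m+1\ge B_{k'}^{2/3}-B_k^{2/3}\ge\frac{2(B_{k'}-B_k)}{3N(2k')^{1/3}}
&=\frac{N(2k')-N(2k)-(M_{k'}-M_k)}{3N(2k')^{1/3}}\\
&\ge\frac{G(2k')-G(2k)-|M_{k'}-M_k|}{3}.
\end{align*}
Substituting gives \eqref{eq:debt}.
\end{proof}

\begin{lemma}\label{lem:default}
For every $W$, both $\E D(0)$ and $\P(D(0)>0)$ are at most $\delta/4$.
\end{lemma}

\begin{proof}
For $\varepsilon\in(0,1)$, the process $(1+\varepsilon)^{A_k}(1-\varepsilon)^{B_k}$ is a supermartingale. Apply Ville's inequality with $\varepsilon=z/(2l_m+z)$, letting $\varepsilon\uparrow1$ if $m=0$. Since $(1+\varepsilon)\log(1+\varepsilon)+(1-\varepsilon)\log(1-\varepsilon)\ge\varepsilon^2$, we get for $z>0$
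\[
\P(A_m^*\ge l_m+z)\le\exp\Big(-\frac{z^2}{4l_m+2z}\Big)\le e^{-z/4}+e^{-z^2/(8l_m)},
\]
where the last term is absent for $m=0$. Integrating this bound and using \eqref{eq:final},
\[
\E D(0)\le\sum_{m\ge0}4e^{-z_m/4}+\sum_{m\ge1}\frac{4l_m}{z_m}e^{-z_m^2/(8l_m)}.
\]

Since $\Lambda\ge16$, the first sum is at most $3e^{-\sqrt\Lambda}$. For the second, the weighted AM--GM inequality gives $z_m\ge(4\Lambda)^{1/4}(14m/3)^{3/4}$, so $z_m^2/(8l_m)\ge2\sqrt\Lambda$. Also $z_m\ge\frac72m$ gives $z_m^2/(8l_m)\ge\frac32\sqrt m$ and $4l_m/z_m\le\frac87\sqrt m$. Averaging the two lower bounds, the second sum is at most
\[
\tfrac87e^{-\sqrt\Lambda}\sum_{m\ge1}\sqrt m\,e^{-3\sqrt m/4}\le\tfrac{80}7e^{-\sqrt\Lambda}.
\]
Here we bounded the sum of a unimodal function by its integral plus its maximum, which total less than $10$. Thus $\E D(0)\le15e^{-\sqrt\Lambda}=\delta/4$. Summing the tail bounds at $z=z_m$ in the same way gives $\P(D(0)>0)\le11e^{-\sqrt\Lambda}$.
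\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cal}]
Terms with $L_j=1$ are non-positive in \eqref{eq:cal}, so we may assume $\varphi(1)=0$. The value $L_j$ is a function of the magnitudes, the coins and the signs other than that of $W_j$. Assumption~\ref{as} therefore gives
\begin{equation}\label{eq:flip}
\E\big[\varphi(L_j)\ind\{H_j=0,W_j>0\}\big]=\E\big[\varphi(L_j)\ind\{H_j=0,W_j<0\}\big].
\end{equation}
Hence the left side of \eqref{eq:cal} is at most
\[
\E\sum_j\varphi(L_j)\big(\ind\{W_j<0\}-L_j\ind\{W_j>0\}\big).
\]
A run with level $u$ and value $t=u/(1-u)$ contributes $\varphi(t)(1+t)\sum_{i\in\text{run}}(a_i-u)$. The sum over the run is its closing debt, which is non-positive unless the run is the last one. So each fold contributes at most twice its own $D(0)$. Lemma~\ref{lem:default} now gives \eqref{eq:cal}.

For (i), observe that
\[
\max_{j\in R_{\hat\alpha}}\lambda(L_j)\le\hat\alpha-\delta+\sum_{W_j>0}(\lambda(L_j)-L_j)_+,
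\]
and apply \eqref{eq:cal2}.

For (ii), let $V^+$ and $V^-$ count the positive and negative nulls with $L_j\in I$. Fix a fold, and condition on the quantities in Assumption~\ref{as}, the coins and the signs of the other fold. As the signs of the fixed fold are read in order, its factor in $(1+\varepsilon)^{V^+}(1-\varepsilon)^{V^-}$ is a martingale with mean one. By Cauchy--Schwarz over the two folds, $\E[(1+\varepsilon)^{V^+/2}(1-\varepsilon)^{V^-/2}]\le1$. With probability at least $1-\gamma$, therefore,
\[
V^+\log(1+\varepsilon)\le V^-\log\frac1{1-\varepsilon}+2\log\frac1\gamma .
\]
With probability at least $1-\delta/2$, neither fold ends in debt, and then $V^-\le\sum_{j\in S}L_j$. Finish with $\log(1+\varepsilon)\ge\varepsilon/(1+\varepsilon)$ and $-\log(1-\varepsilon)\le\varepsilon/(1-\varepsilon)$.
\end{proof}

\subsection{Accuracy}

Here $C$ denotes a universal constant that may change from line to line.

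\begin{lemma}\label{lem:noise}
Fix $W$ and $0\le k_0\le n$, and let $\nu=N(2k_0)$. Then
\[
\E\max_{0\le k\le n}\Big\{|M_k-M_{k_0}|-\tfrac13|G(2k)-G(2k_0)|\Big\}\le C(1+\nu)^{1/3}.
\]
\end{lemma}

\begin{proof}
Treat the two sides of $k_0$ separately. If $s\ge1$ pairs with unequal signs lie between $k_0$ and $k$, then $M_k-M_{k_0}$ is the position $S_s$ of a simple random walk, and
\[
\tfrac13|G(2k)-G(2k_0)|\ge\frac{2s}{9(\nu+s)^{1/3}}\ge\min\Big\{\theta s,\ \frac{s^{2/3}}6\Big\},\qquad\theta=\frac1{6(1+\nu)^{1/3}}.
\]
Ville's inequality for $\exp(2\theta S_s-2\theta^2s)$ gives $\E\sup_s(|S_s|-\theta s)\le1/\theta$. Hoeffding's inequality gives $\sum_s\E(|S_s|-s^{2/3}/6)_+<\infty$. Adding these bounds proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acc}]
Fix $v\in(0,1/2)$ and put $\alpha=v/(1-v)$. The variable $j$ of rank $r$ has $c_\alpha(j)=(1+\alpha)(y_r-v)$. Define
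\[
r_0=\#\{r:g_r\le v\},\qquad k_0=\lfloor r_0/2\rfloor,\qquad\nu=N(2k_0),
\]
\[
\Delta(r)=\sum_{s\le r}(y_s-v)-\sum_{s\le r_0}(y_s-v),\qquad\Gamma(r)=|G(r)-G(r_0)|.
\]
The partial sums of $y$ dominate those of $g$, with equality at $r_0$. Hence
\begin{equation}\label{eq:curv}
\Delta(r)\ge\sum_{r\wedge r_0<s\le r\vee r_0}|g_s-v|\ge0 .
\end{equation}
Also $\Delta(2k_0)\le1$ and $\Gamma(2k_0)\le1$. Let
\[
Z=\max_k\big\{|M_k-M_{k_0}|-\tfrac13\Gamma(2k)\big\}_+,\qquad Z'=\nu^{2/3}\ind\{|M_{k_0}|>\nu/2\},
\]
and $\Omega=\Lambda+(1+\nu)^{1/3}+Z+Z'$. Lemma~\ref{lem:noise} bounds $\E Z$, and Chebyshev's inequality gives $\E Z'\le4$. Thus
\begin{equation}\label{eq:omega}
\E\Omega\le C\big(\Lambda+N(r_0)^{1/3}\big).
\end{equation}
Let $X=\#\{i:x_i\le v\}$ and $T=\#\{i:u_i\le v\}$. Then $T\le X\le n'$, and $X$ is a knot.

\smallskip
\emph{Step 1: the pilot cutoff.}
The definition of $h$ gives
\[
0\le h(l)-l-4l^{2/3}-\Lambda\le10(1+l^{1/3}).
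\]
Since $X$ minimizes $\tilde B_k-vk$,
\[
(B_X-vX)-(B_{k_0}-vk_0)\le\Lambda+10(1+\nu^{1/3})+4\big(B_{k_0}^{2/3}-B_X^{2/3}\big)_+ .
\]
The last positive part vanishes if $X\ge k_0$ or $\nu=0$. It is at most $Z'$ if $B_{k_0}<\nu/4$. In the remaining case it is at most
\[
\frac{B_{k_0}-B_X}{B_{k_0}^{1/3}}\le4^{1/3}\,\frac{\nu-N(2X)}{\nu^{1/3}}\le3\Gamma(2X).
\]
Now $2(B_k-vk)=\sum_{s\le2k}(y_s-v)-M_k$, and $|M_X-M_{k_0}|\le Z+\Gamma(2X)/3$. Therefore
\begin{equation}\label{eq:step1}
\Delta(2X)\le C\big(\Omega+\Gamma(2X)\big).
\end{equation}

\emph{Step 2: the cost of repayment.}
For $k'\ge X$,
\[
3|M_{k'}-M_X|\le6Z+\Gamma(2k')+\Gamma(2X)\le6Z+G(2k')-G(2X)+2\Gamma(2X).
\]
So \eqref{eq:debt} gives $D(X)\le4+6Z+2\Gamma(2X)$.

Suppose $T<X$. No run starts in $(T,X]$, since its level would be at most $v$. These pairs therefore belong to one earlier run, of level $u>v$, and $d(i)>0$ for $T<i\le X$. In particular $d(T)>-1/2$, and
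\[
(A_T-vT)-(A_X-vX)=\sum_{T<i\le X}(v-a_i)\le d(X)-d(T)\le D(X)+\tfrac12 .
\]
The resulting bound is trivially true if $T=X$. Using $2(A_k-vk)=\sum_{s\le2k}(y_s-v)+M_k$ and \eqref{eq:step1}, we obtain a universal $C_0\ge1$ with
\begin{equation}\label{eq:step2}
\Delta(2X)+\Delta(2T)\le C_0\big(\Omega+\Gamma(2X)+\Gamma(2T)\big).
\end{equation}

\emph{Step 3: removing $\Gamma$.}
Let $\zeta_s=G(s)-G(s-1)$ and $K=2C_0$, and define the deterministic quantity
\[
\rho(v)=\sum_{s=1}^p\big(K\zeta_s-|g_s-v|\big)_+ .
\]
By \eqref{eq:curv}, $K\Gamma(r)\le\Delta(r)+\rho(v)$ for every $r$. Apply this at $r=2X$ and $r=2T$ and combine it with \eqref{eq:step2}. This gives
\begin{equation}\label{eq:step3}
\Delta(2T)+\Gamma(2T)\le C\big(\Omega+\rho(v)\big).
\end{equation}
The same bound holds for the cutoff $T'$ of fold B. Splitting the proxy loss by folds,
\begin{equation}\label{eq:step4}
\Reg(\alpha)=\frac{1+\alpha}2\big\{\Delta(2T)+\Delta(2T')+M_T-M_{T'}\big\}\le C\big(\Omega+\rho(v)\big).
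\end{equation}

\emph{Step 4: integrating over levels.}
Let $v_0=\alpha_0/(1+\alpha_0)$ and $v_1=\beta/(1+\beta)$. For $v<v_0$ we have $N(r_0)\le N_\beta$.

The increment $\zeta_s$ vanishes unless $y_s=1$, and $\zeta_s\le l^{-1/3}$ at the $l$th negative statistic. The corresponding term of $\rho$ has integral at most $K^2l^{-2/3}$. It vanishes on $(0,v_0)$ unless $g_s\le v_1$ or $Kl^{-1/3}>v_1-v_0$. Consequently,
\[
\int_0^{v_0}\rho(v)\,dv\le3K^2\max\Big\{N_\beta^{1/3},\ \frac K{v_1-v_0}\Big\},\qquad\int_0^{1/2}\rho(v)\,dv\le3K^2N^{1/3}.
\]
We have $d\alpha/dv\le4$ and $v_1-v_0\ge\min\{1,\beta-\alpha_0\}/6$. So \eqref{eq:omega} and \eqref{eq:step4} give \eqref{eq:sparse} and the bound on the first term of \eqref{eq:acc}.

Finally, if rank $r$ lies in pair $i$ and fold A, then
\[
\big(u_i-g_r\wedge\tfrac12\big)^2\le2\int_0^{1/2}|g_r-v|\,\ind\big\{\text{exactly one of }r\le2T,\ r\le r_0\text{ holds}\big\}\,dv .
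\]
By \eqref{eq:curv}, the sum over the fold is at most $2\int_0^{1/2}\Delta(2T)\,dv$, which \eqref{eq:step3} controls. The map $u\mapsto u/(1-u)$ is $4$-Lipschitz on $[0,1/2]$, and an unpaired variable contributes at most one. This completes \eqref{eq:acc}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $s\in[0,1]^p$ define
\[
Q(s)=\sum_j\big(s_j^2\ind\{W_j>0\}-2s_j\ind\{W_j<0\}\big).
\]
Direct integration shows that $Q(s)-2\int_0^1\sum_{j:s_j\le\alpha}c_\alpha(j)\,d\alpha$ does not depend on $s$. If $s$ is non-decreasing in rank, it follows that
\begin{equation}\label{eq:Q}
Q(L)-Q(s)\le2\int_0^1\Reg(\alpha)_+\,d\alpha .
\end{equation}

For (i), suppose each $s_j$ is independent of the sign of $W_j$ in the sense used for \eqref{eq:flip}. Then
\[
\E\sum_{W_j>0}(s_j-\ind\{H_j=0\})^2=\E Q(s)+2\E\sum_{W_j<0,\,H_j\ne0}s_j+\E\#\{j:W_j>0,H_j=0\}.
\]
Apply this to $L$ and to $s_j=q(|W_j|)$, and use \eqref{eq:Q} and Theorem~\ref{thm:acc}.

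For (ii) and (iii), conditioning on everything except the sign of $W_j$ gives
\[
\E\sum_{W_j>0}(s_j-c_j)^2=\E Q(s)+\E\sum_{W_j>0}c_j^2
\]
for any such $s$. In (ii), take $s_j=c_j=\clar(|W_j|)$ and apply \eqref{eq:Q}. In (iii), apply \eqref{eq:Q} within each half. Calibration in (iii) follows from Theorem~\ref{thm:cal}, applied to each half conditionally on the signs of the other, because \eqref{eq:cal} adds over the halves.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Constants now depend on $f$, and $p$ is large. Write $c_j=\clar(|W_j|)$ and $\eta=p^{-1/3}$. Choose centers $t$ spaced $6\eta$ apart in the middle third of $[t_1,t_2]$. Their number is of order $p^{1/3}$. We show that each center accounts for a constant amount of squared error.

\smallskip
\emph{A perturbed model.}
Fix a center $t$. Let $\psi$ be the identity outside $(t-3\eta,t+3\eta)$, and let it interpolate linearly through $\psi(t-2\eta)=t+2\eta$. Then $\psi$ is increasing and $0\le\psi(c)-c\le4\eta$.

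Define an i.i.d.\ model $\P_t$ with the same law of $|W_j|$, in which the odds of a negative sign are $\psi(c_j)$. Declare negative statistics null, and declare positive ones null with probability $\psi(c_j)$. The null is symmetric, and the lfdr is $\psi\circ\clar$, which is non-increasing.

Let $\mathcal L=\prod_j\mathcal L_j$ be the likelihood ratio of $W$ under $\P_t$ relative to $f$. Each factor has mean one and satisfies $|\mathcal L_j-1|\le C\eta$. It equals one outside an event of probability at most $C\eta$. Hence $\E\mathcal L_j^4\le1+C\eta^3=1+C/p$. Put $e_j=\max\{\eta,|c_j-t|\}$. Independence and the upper bound on the density of $c_j$ give
\begin{equation}\label{eq:lr}
\E[\mathcal L^4e_j^{-2}]\le C\,\E e_j^{-2}\le C/\eta .
\end{equation}

\emph{What calibration forces.}
Apply \eqref{eq:cal} under $\P_t$ with $\varphi=\ind_{[t-\eta,t+\eta]}$:
\begin{equation}\label{eq:force}
\E_t\sum_{W_j>0}\ind\{|L'_j-t|\le\eta\}\big(\psi(c_j)-L'_j\big)\le\delta .
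\end{equation}
Let $E_j$ be the event that $W_j>0$ and one of the following holds:
\[
|c_j-t|\le\eta/2\ \text{ and }\ |L'_j-t|>\eta;\qquad\qquad c_j<t-2\eta\ \text{ and }\ |L'_j-t|\le\eta .
\]
When $|L'_j-t|\le\eta$, the difference $\psi(c_j)-L'_j$ is at least $\eta$ if $c_j\ge t-2\eta$, and at least $-2e_j$ otherwise. So the $j$th term of \eqref{eq:force} is at least
\[
\eta\,\ind\{W_j>0,\ |c_j-t|\le\eta/2\}-2e_j\ind_{E_j}.
\]
Let $\kappa_0$ be the lower bound on the density of $c_j$. The first indicator has $\P_t$-probability at least $\kappa_0\eta/2$. If $\delta\le\kappa_0p^{1/3}/4=\kappa_0p\eta^2/4$, it follows that
\begin{equation}\label{eq:mass}
\sum_j\E[\mathcal Le_j\ind_{E_j}]\ge\kappa_0p\eta^2/8 .
\end{equation}

\emph{Returning to $f$.}
For any $K>0$, splitting according to whether $\mathcal L\le Ke_j/\eta$ gives
\[
\mathcal Le_j\ind_{E_j}\le\frac K\eta e_j^2\ind_{E_j}+\frac{\eta^3\mathcal L^4}{K^3e_j^2}.
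\]
By \eqref{eq:lr}, the expectations of the last term sum to at most $Cp\eta^2/K^3$. Choose the constant $K$ so that this is at most $\kappa_0p\eta^2/16$. Since $p\eta^3=1$, \eqref{eq:mass} yields $\sum_j\E[e_j^2\ind_{E_j}]\ge\kappa_0/(16K)$.

On $E_j$ we have $|L'_j-c_j|\ge e_j/2$, so
\[
\E\sum_j(L'_j-c_j)^2\ind_{E_j}\ge\frac{\kappa_0}{64K}.
\]
For each $j$, the event $E_j$ occurs for at most two centers: one near $c_j$ and one near $L'_j$. Summing over the centers completes the proof.
\end{proof}

\end{document}
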